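\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\D{\Delta}
\def\L{\Lambda}
\def\p{\partial}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\BB{{\mathcal B}(q)}
\def\hB{\widehat{\mathcal B}}
\def\HH{{\mathcal H}}
\def\GG{{\mathfrak g}}
\def\Vir{{\rm Vir}}
\def\ch{\operatorname{ch}}

\title{Irreducible modules over Block type Lie algebras $\BB$\\ with a finite dimensional weight space,\\ and their characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small\noindent{\bf Abstract.}
Let $q$ be any nonzero complex number. We prove that an irreducible $\Z$-graded module over the Block type Lie algebra $\BB$ is a highest weight module, a lowest weight module or a module of the intermediate series as soon as \emph{one} of its homogeneous subspaces is finite dimensional. This was known when all of them are. We then compute the character of every quasifinite irreducible highest weight $\BB$-module, with no genericity assumption on the weight. The character is a product of powers of the partition function, Virasoro characters and two families of partial theta series.

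\medskip\noindent{\bf Key words:} Block type Lie algebras; weight modules; quasifinite modules; character formulas; free field realizations.

\noindent{\it Mathematics Subject Classification:} 17B10; 17B65; 17B68; 17B69.}

\section{Introduction}

Mathieu \cite{M} proved that an irreducible weight module over the Virasoro algebra with finite dimensional weight spaces is a highest weight module, a lowest weight module or a module of the intermediate series. Analogues have been sought for the Lie algebras descending from those of Block \cite{B}, whose homogeneous subspaces are infinite dimensional (see, e.g., \cite{CGZ,S,SXX,SXX2,WT}). We are concerned with the algebras $\BB$, $q\in\C^*$, of Su, Xia and Xu \cite{SXX}. A basis of $\BB$ consists of a central element $c$ and elements $L_{\a,i}$ ($\a\in\Z$, $i\in\Z_+$), with
\begin{equation}\label{bracket}
[L_{\a,i},L_{\b,j}]=(\b(i+q)-\a(j+q))L_{\a+\b,i+j}+\delta_{\a+\b,0}\delta_{i+j,0}\frac{\a^3-\a}{12}c.
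\end{equation}
The algebra is $\Z$-graded by $\deg L_{\a,i}=\a$, $\deg c=0$. The elements $L_\a=q^{-1}L_{\a,0}$ and $\kappa=q^{-2}c$ span a Virasoro subalgebra $\Vir$, which is also a quotient of $\BB$.

\begin{defi}
Let $\GG=\GG_-\oplus\GG_0\oplus\GG_+$ be a $\Z$-graded Lie algebra with $\GG_0$ commutative, and let $V=\oplus_{\mu\in\Z}V_\mu$ be a graded module. Gradings are considered up to shift.
\begin{itemize}
\item[(1)] $V$ is {\it quasifinite} if every $V_\mu$ is finite dimensional, and {\it of the intermediate series} if every $V_\mu$ has dimension at most one.
\item[(2)] A nonzero homogeneous vector killed by $\GG_+$ is {\it singular}. A {\it highest weight module} of weight $\L\in\GG_0^*$ is a module generated by a singular vector on which $\GG_0$ acts by $\L$. The one without nonzero proper graded submodules is denoted by $L_\GG(\L)$, or by $L(\L)$ if $\GG=\BB$. {\it Lowest weight modules} are defined with $\GG_-$ in place of $\GG_+$.
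\item[(3)] If $V_0\ne0$ and $V_\mu=0$ for $\mu>0$, then $V_{-n}$ is the subspace of {\it level} $n$, and the {\it character} of $V$ is $\ch V=\sum_{n\ge0}(\dim V_{-n})\xi^n$.
\end{itemize}
\end{defi}

The main theorem of \cite{SXX} says that a quasifinite irreducible $\BB$-module with neither a highest nor a lowest weight is uniformly bounded, and it is conjectured there that such a module is of the intermediate series. This was proved for $q=1$ in \cite{SXX2}, and for all $q\in\C^*$ by Chen, Guo and Zhao \cite{CGZ}. All these results assume quasifiniteness. For the Virasoro algebra, Mazorchuk and Zhao \cite{MZ} showed that one finite dimensional weight space of an irreducible weight module forces quasifiniteness. For $\BB$ it does not, because of the irreducible Verma modules. Our first result is that the trichotomy holds nevertheless.

\begin{theo}\label{T1}
Let $V=\oplus_{\mu\in\Z}V_\mu$ be an irreducible $\Z$-graded $\BB$-module. The following are equivalent:
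\begin{itemize}
\item[\rm(1)] $\dim V_\mu<\infty$ for at least one $\mu\in\Z$ $($the case $V_\mu=0$ is allowed$)$;
\item[\rm(2)] $V$ is a highest weight module, a lowest weight module or a module of the intermediate series.
\end{itemize}
If these conditions hold and $V$ is not quasifinite, then $V$ is a highest or lowest weight Verma module.
\end{theo}

Condition (1) is not automatic, since $\Vir$ has irreducible weight modules with infinite dimensional weight spaces \cite{CM}.

The modules of the intermediate series are described explicitly in \cite{SXX}. For highest weight modules, that paper proves that $L(\L)$ is quasifinite exactly when the series
\begin{equation}\label{Delta}
\D_\L(z,q)=\sum_{i\ge0}d_i\frac{z^i}{i!},\qquad d_i=(i+2q)\L(L_{0,i}),
\end{equation}
is a quasipolynomial. The unitary modules are classified in \cite{XZ,CG}. To our knowledge, the dimensions of the weight spaces of $L(\L)$ have not been determined in general. Our second result determines all of them. Put
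$$
\Pi=\prod_{n\ge1}(1-\xi^n)^{-1},\qquad h_n=\frac{n(n+1)}2 .
$$
Let $\chi_\Vir(\kappa,h)\in1+\xi\Z[[\xi]]$ be the character of the irreducible Virasoro module of central charge $\kappa$ and conformal weight $h$, with respect to the usual generators $\ell_\a=-L_\a$. These series are known by Feigin and Fuchs \cite{FF}. In particular,
\begin{equation}\label{FF}
\chi_\Vir(-2,h)=\begin{cases}(1-\xi^{n+1})\Pi&\text{if }h=h_n,\ n\in\Z_+,\\
(1-\xi^{2n+2})\Pi&\text{if }h=(4n^2-1)/8,\ n\in\Z_+,\\
\Pi&\text{otherwise.}\end{cases}
\end{equation}

\begin{theo}\label{T2}
Suppose $\D_\L(z,q)=\sum_{a\in\C}p_a(z)e^{az}$, where the $p_a$ are polynomials, almost all zero. Then
$$
\ch L(\L)=\chi_0\prod_{a\ne0,\ p_a\ne0}\chi_a ,
$$
where the factors are as follows.
\begin{itemize}
\item[\rm(1)] If $a=0$ and $\deg p_a\ge1$, or if $a\ne0$ and $\deg p_a\ge3$, then $\chi_a=\Pi^{1+\deg p_a}$.
\item[\rm(2)] If $p_0$ is a constant $($possibly zero$)$, then $\chi_0=\chi_\Vir\big(\L(c)/q^2,\,-p_0/(2q^2)\big)$.
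\item[\rm(3)] Let $a\ne0$ and $p_a(z)=b_0+b_1az+b_2(az)^2$. Then $\chi_a=\Pi^2\chi_\Vir(-2,-b_2)$, unless
\begin{equation}\label{exc}
b_1=(3q+1)b_2\quad\text{and}\quad b_2=-h_n\ \text{ for some }n\in\Z_+ .
\end{equation}
If \eqref{exc} holds, then
$$
\chi_a=\begin{cases}\displaystyle\Pi^3\Big(1+2\sum_{j\ge1}(-1)^j\xi^{nj+j(j+1)/2}\Big)&\text{if }b_0\ne2q^2b_2,\\[14pt]
\displaystyle\Pi^3\sum_{j\ge0}(-1)^j(2j+1)\xi^{nj+j(j+1)/2}&\text{if }b_0=2q^2b_2.\end{cases}
$$
\end{itemize}
\end{theo}

The proof of Theorem \ref{T1} uses both the theorem of \cite{MZ} and an identity found there. In Theorem \ref{T2}, the splitting according to exponents follows the treatment of $W_{1+\infty}$ by Kac and Radul \cite{KR}, although here the factors are modules over a Poisson algebra and not over an algebra of infinite matrices. Part (1) is akin to Wilson's results on truncated current algebras \cite{W}. The work closest to part (3) is that of Billig and Futorny \cite{BF} on vector fields on a torus. We follow their plan of combining a free field realization, an analysis of singular vectors and a contravariant pairing, and our exceptional modules are counterparts of their chiral de Rham modules.

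Throughout, $q\in\C^*$ is fixed, $\Z_+$ is the set of nonnegative integers, and $U(\GG)$ is the universal enveloping algebra of $\GG$.

\section{Proof of Theorem \ref{T1}}

An irreducible graded $\BB$-module $V$ has countable dimension. By Schur's lemma, $c$ acts as a scalar, and $L_0$ differs from the degree operator by a scalar. In this section we therefore index homogeneous subspaces by eigenvalues of $L_0$. The automorphism $L_{\a,i}\mapsto-L_{-\a,i}$, $c\mapsto-c$ exchanges highest and lowest weight modules; we refer to it as the {\it symmetry}. We shall use the following result.

\begin{prop}[{\cite[Theorem 1]{MZ}}]\label{MZ}
Let $S$ be an irreducible weight $\Vir$-module with weights in $\lambda+\Z$. If $\dim S_\lambda<\infty$ $($possibly $S_\lambda=0)$, then $S$ is quasifinite.
\end{prop}

We record two cases of \eqref{bracket}:
\begin{align}
[L_n,L_{\a,i}]&=(\a+bn)L_{\a+n,i},\quad\text{where }b=-1-i/q &&(i\ge1),\label{dens}\\
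[L_{\a,1},L_{\g-\a,i-1}]&=\big(\g(1+q)-\a(i+2q)\big)L_{\g,i}&&(i\ge3).\label{gen}
\end{align}
The coefficient in \eqref{gen} vanishes for at most one $\a$, unless $(\g,i)=(0,-2q)$. The subspace
$$
I={\rm span}\{L_{\a,i}\mid i\ge1,\ (\a,i)\ne(0,-2q)\}
$$
is an ideal. By \eqref{gen}, it is generated as a Lie algebra by its basis elements with $i=1,2$.

Until the end of Lemma \ref{L23}, we assume that $V=\oplus_{\mu\in\lambda+\Z}V_\mu$ is irreducible, with
$$
\dim V_\lambda<\infty\quad\text{and}\quad\dim V_\nu=\infty\ \text{ for some }\nu .
$$
We first replace $V$ by a module in which the weight $\lambda$ is absent. Write $U=U(\BB)$. Let $\widetilde V_\mu$ be the space of sequences in $V_\mu$ modulo those which are eventually zero. Then $\oplus_\mu\widetilde V_\mu$ is a $\BB$-module, and
$$
N=\oplus_\mu N_\mu,\qquad N_\mu=\{v\in\widetilde V_\mu\mid U_{\lambda-\mu}v=0\},
$$
is a submodule with $N_\lambda=0$. Let $u_1,u_2,\dots$ be a basis of $U_{\lambda-\nu}$. For every $n$ there is $0\ne v_n\in V_\nu$ killed by $u_1,\dots,u_n$, and the sequence $(v_n)$ shows that $N_\nu\ne0$. The following is clear from the construction.
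\begin{itemize}
\item[$(*)$] If finitely many homogeneous elements of $U$ kill a common nonzero vector of $N_\mu$, then they kill a common nonzero vector of $V_\mu$.
\end{itemize}
Call a weight vector {\it positively} (resp.\ {\it negatively}) {\it smooth} if it is killed by $L_n$ for all $n\gg0$ (resp.\ $n\ll0$), and {\it smooth} in either case.

\begin{lemm}\label{L21}
If $N$ has a nonzero smooth vector, then $V$ is a highest or lowest weight module.
\end{lemm}

\begin{proof}
By symmetry, let $0\ne v\in N_\mu$ be positively smooth. Then $d=\lambda-\mu\ne0$, and $v$ is killed by $L_{d,1}$, $L_{d,2}$ and $L_n,\dots,L_{2n}$ for some $n\ge1$. By $(*)$, the same holds for some $0\ne v'\in V_\mu$. Hence $L_kv'=0$ for all $k\ge n$. Using \eqref{dens} for $i=1,2$, and then \eqref{gen} inductively, we see that for each $i\ge0$ we have $L_{\g,i}v'=0$ for $\g\gg0$. The vectors with this last property form a submodule. Thus all weight vectors of $V$ are positively smooth.

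Suppose $V_{\lambda+k}\ne0$ for arbitrarily large $k$. Every weight of $V$ occurs in an irreducible $\Vir$-subquotient $S$, which is quasifinite by Proposition \ref{MZ}. The weight vectors of a nontrivial irreducible $\Vir$-module of lowest weight or of the intermediate series are not all positively smooth. So $S$ is a highest weight module by Mathieu's theorem. We obtain subquotients $S$ with highest weight vectors $w$ of weight $\lambda+k$, where $k$ is arbitrarily large. Now
$$
L_kL_{-k}w=\Big(-2k(\lambda+k)+\frac{k^3-k}{12}\kappa\Big)w\ne0\quad\text{for }k\gg0 .
$$
Hence infinitely many nonisomorphic $S$ have $S_\lambda\ne0$. This is impossible, because such an $S$ is determined by the irreducible $U(\Vir)_0$-module $S_\lambda$, which is a composition factor of the finite dimensional module $V_\lambda$.

So $V$ has a top weight space. By the PBW theorem, this space is irreducible over the commutative algebra $\BB_0$, and hence is one dimensional.
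\end{proof}

\begin{lemm}\label{L22}
If $N$ has no nonzero smooth vector, then $\lambda=0$, and there is $0\ne w\in N_1$ with
$$
L_{-1}w=0,\qquad(L_1^2-2L_2)w=0,\qquad Iw=0 .
$$
\end{lemm}

\begin{proof}
{\it Step 1: $\lambda=0$.} For $m\ge2$, a vector killed by $L_{-1}$ and $L_{-m}$ is negatively smooth. Since $N_\lambda=0$, it follows that $L_{-1}$ is injective on $N_{\lambda+m}$ for $m\ge2$, and that $L_{-2}$ is injective on $N_{\lambda+1}$. The symmetric statements also hold. As $N\ne0$, both $N_{\lambda-1}$ and $N_{\lambda+1}$ are nonzero.

Take $0\ne v\in N_{\lambda-1}$ and put $w=L_2v\ne0$. From $L_1v=0$ one gets $(L_1^3-6L_2L_1+6L_3)w=0$; this is the identity of \cite{MZ}. Since $L_{-1}w=0$ and $L_0w=(\lambda+1)w$, we have
$$
L_{-1}(L_1^3-6L_2L_1+6L_3)w=6(\lambda-1)(L_1^2-2L_2)w,\qquad L_{-1}(L_1^2-2L_2)w=4\lambda L_1w .
$$
If $\lambda\ne0,1$, these give $L_1w=L_2w=0$, so that $w$ is smooth. Hence $\lambda\in\{0,1\}$. By symmetry $\lambda\in\{0,-1\}$, and so $\lambda=0$.

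\smallskip
{\it Step 2: the positive weight spaces.} For $w\in N_1$, put $w_m=L_1^{m-1}w/(m-1)!$ for $m\ge1$, and $w_0=0$. Then
\begin{equation}\label{wm}
L_nw_m=mw_{m+n}\qquad(n\ge-1,\ m\ge1).
\end{equation}
This is immediate for $n=-1,0$. For $n\ge1$ it follows by induction on $m+n$, since the injective map $L_{-1}$ takes both sides to $m(m+n)w_{m+n-1}$. In particular, $L_{-1}$ and $L_1^2-2L_2$ kill $N_1$. Moreover $w\mapsto w_m$ is a bijection $N_1\to N_m$, since $L_{-1}^{m-1}$ is injective on $N_m$ and takes $w_m$ to $m!\,w$.

\smallskip
{\it Step 3: the action of $I$.} Fix $i\ge1$, and let $b=-1-i/q\ne-1$. For $k,m\ge1$ define $T_{k,m}\in{\rm End}\,N_1$ by $L_{k-m,i}w_m=(T_{k,m}w)_k$, and put $T_{0,m}=T_{k,0}=0$. By \eqref{dens} and \eqref{wm},
\begin{equation}\label{Tkm}
kT_{k,m}-mT_{k+n,m+n}=(k-m+bn)T_{k+n,m}
\end{equation}
for $k\ge0$, $m\ge1$, $n\ge-1$ with $k+n\ge1$. The cases $(k,n)=(0,1)$ and $n=-1$ determine every $T_{k,m}$ recursively as a scalar multiple of $T=T_{1,1}$. They give
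$$
T_{1,2}=(1-b)T,\qquad T_{2,1}=\tfrac12(1-b)T,\qquad T_{2,2}=\big(1-\tfrac12b(1-b)\big)T,
$$
and they give $T_{k,m}=\delta_{k,m}T$ when $b=1$. The cases $(k,m,n)=(0,1,2)$ and $(1,2,1)$ read $T_{2,3}=(1-2b)T_{2,1}$ and $T_{1,2}-2T_{2,3}=(b-1)T_{2,2}$. Therefore
$$
(b-1)(b+1)(b+2)T=0 .
$$
So $T=0$ unless $i=-2q$ (that is, $b=1$) or $i=q$ (that is, $b=-2$).

If $q$ is a positive integer, then $L_{0,2q}N_1=0$ by what we have just proved. Applying $[L_{-1,q},L_{1,q}]=4qL_{0,2q}$ to $N_1$, we find that the operator $T$ for $i=q$ satisfies $\frac92T^2=0$. In this case choose $w\ne0$ in its kernel. Otherwise choose any $0\ne w\in N_1$. For all $L_{\a,i}\in I$ we now have $L_{\a,i}w_m=0$ whenever $m+\a\ge1$. Consequently
$$
L_nL_{\a,i}w=(\a+bn)L_{\a+n,i}w+L_{\a,i}w_{n+1}=0\quad\text{for }n\gg0 .
$$
Thus $L_{\a,i}w$ is smooth, and hence zero.
\end{proof}

\begin{lemm}\label{L23}
$N$ has a nonzero smooth vector.
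\end{lemm}

\begin{proof}
Suppose not, and let $M$ be a large integer. By Lemma \ref{L22} and $(*)$, some $0\ne w\in V_1$ is killed by $L_{-1}$, by $L_1^2-2L_2$, and by all $L_{\a,i}\in I$ with $i\le2$ and $|\a|\le M$. Let $i\in\{1,2\}$ and $b=-1-i/q$. If $L_{\a,i}w=0$, then $(\a-b)L_{\a-1,i}w=0$. If $L_{\a,i}w=L_{\a+1,i}w=0$, then
$$
0=L_{\a,i}(L_1^2-2L_2)w=\big((\a+b)(\a+b+1)+2(\a+2b)\big)L_{\a+2,i}w .
$$
For $M$ large enough, both coefficients are nonzero whenever $|\a|\ge M-1$. So all $L_{\a,i}\in I$ with $i\le2$ kill $w$, whence $Iw=0$. As $I$ is an ideal, $IV=0$.

The algebra $\BB/I$ is $\Vir$, or the sum of $\Vir$ and the central line $\C L_{0,-2q}$. By Schur's lemma, $V$ is irreducible over $\Vir$. This contradicts Proposition \ref{MZ}.
\end{proof}

The last lemma is of a familiar kind; see \cite{JW} for another Block type algebra.

\begin{lemm}\label{L24}
If the Verma module $M(\L)=U(\BB_-)v_\L$ is reducible, then $\D_\L(z,q)$ is a quasipolynomial.
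\end{lemm}

\begin{proof}
Let $uv_\L$ be a singular vector of positive level, where $u\in U(\BB_-)$ has PBW degree $r$ and symbol $\sigma\in S^r(\BB_-)$. Choose $\a>0$ such that $\sigma$ involves some $L_{-\a,i}$. Grade $U(\BB_-)$ by the sum of the second indices, and let $J$ bound the degrees occurring in $u$.

For $j>J$, move $L_{\a,j}$ to the right in $L_{\a,j}uv_\L=0$. The terms of degree at most $J$ are those in which the iterated commutator containing $L_{\a,j}$ lands in $\BB_0$ and is evaluated by $\L$. They have PBW degree at most $r-1$, and their part of PBW degree $r-1$ is $-\a\sum_id_{i+j}\,\p\sigma/\p L_{-\a,i}$. This must vanish. So $(d_j)$ eventually satisfies a nontrivial linear recurrence with constant coefficients, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Clearly (2) implies (1). Assume (1). If $V$ is quasifinite, then (2) is the theorem of Chen, Guo and Zhao \cite{CGZ}. Otherwise $V$ is a highest or lowest weight module by Lemmas \ref{L21} and \ref{L23}, and by symmetry we may take $V=L(\L)$. By the criterion of \cite{SXX} recalled at \eqref{Delta}, $\D_\L(z,q)$ is not a quasipolynomial. Hence $V=M(\L)$ by Lemma \ref{L24}.
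\end{proof}

\section{Factorization of highest weight modules}

We need two auxiliary graded Lie algebras. The first one, $\hB$, lets us treat all $q$ at once. It has a basis consisting of $L_{\a,i}$ with $\a\ne0$, commuting elements $H_i$ of degree zero ($i\in\Z_+$), and a central element $c$. The bracket is \eqref{bracket} when $\a+\b\ne0$, and
$$
[L_{\a,i},L_{-\a,j}]=-\a H_{i+j}+\delta_{i+j,0}\frac{\a^3-\a}{12}c,\qquad[H_i,L_{\b,j}]=\b(i+q)(i+2q)L_{\b,i+j}.
$$
If $-2q\notin\Z_+$, this is $\BB$ with $H_i=(i+2q)L_{0,i}$. The Jacobi identity is polynomial in $q$, so it always holds. For every $q$, the substitution $H_i\mapsto(i+2q)L_{0,i}$ defines a homomorphism $\hB\to\BB$ which is bijective in nonzero degrees. Hence $L(\L)$ is the irreducible highest weight $\hB$-module of weight $H_i\mapsto d_i$, $c\mapsto\L(c)$.

The second algebra, $\HH$, is a central extension of the Poisson algebra of the cylinder. It is spanned by a central element $K$ and elements $W_\a(f)$ of degree $\a\in\Z$, linear in $f\in\C[y]$, with
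\begin{equation}\label{H}
[W_\a(f),W_\b(g)]=W_{\a+\b}(\a fg'-\b f'g)+\a\delta_{\a+\b,0}f(0)g(0)K .
\end{equation}
We identify a weight of $\HH$ with the functional $\omega\in\C[y]^*$ such that $\omega(G)$ is the value of the weight on $W_0(G')+G(0)K$.

Both algebras have a second grading, called the {\it charge}. In $\hB$, the elements $L_{\a,i}$ and $H_i$ have charge $i$, and $c$ has charge $0$. In $\HH$, the element $W_\a(y^j)$ has charge $j-1$, and $K$ has charge $-2$. For $\a\ne0$, write $X_{\a,j}$ for $L_{\a,j}$ or $W_\a(y^j)$. The anti-involution $X_{\a,j}\mapsto X_{-\a,j}$, identical in degree zero, gives a nondegenerate symmetric contravariant form on each irreducible highest weight module.

\begin{lemm}\label{L31}
Let $\GG=\hB$ or $\HH$, and let $D$ be a positive integer. Suppose $\L\in\GG_0^*$ vanishes in all charges greater than $D$. Put $L=L_\GG(\L)$, and put $m=D+1$ if $\GG=\hB$, and $m=D+3$ if $\GG=\HH$.
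\begin{itemize}
\item[\rm(1)] For given $\a$ and $n$, all elements of $\GG_\a$ of sufficiently large charge kill $L_{-n}$.
\item[\rm(2)] If $\L$ does not vanish in charge $D$, then $\ch L=\Pi^m$.
\end{itemize}
\end{lemm}

\begin{proof}
(1) Let $v$ be the highest weight vector, and extend $\L$ by zero on $\GG_\pm$. For $X\in\GG$ homogeneous in both gradings, put $\bar X=X-\L(X)$, and define its {\it excess} $e(X)$ to be its charge minus $D/2$. Thus $e(X_{\a,j})=j-\frac{m-1}2$. For $w\in\frac12\Z$, let $F^wL$ be the span of the vectors $\bar X_1\cdots\bar X_rv$ with $r\ge0$ and $\sum e(X_i)\ge w$. We have
\begin{equation}\label{ex}
[\bar X,\bar Y]=\overline{[X,Y]}+\L([X,Y]),\qquad e([X,Y])=e(X)+e(Y)+D/2,
\end{equation}
and $\L([X,Y])=0$ if $e(X)+e(Y)>0$. So exchanging two adjacent factors changes a product by shorter products whose total excess is no smaller. Since $\bar Xv=0$ for $\deg X\ge0$, products with all $X_i\in\GG_-$ suffice to span $F^wL$. In particular $F^wL_0=0$ for $w>0$. By contravariance,
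\begin{equation}\label{orth}
(F^wL,F^{w'}L)=0\quad\text{if }w+w'>0 .
\end{equation}
Since $L_{-n}=F^{-n(m-1)/2}L_{-n}$, we get $F^wL_{-n}=0$ for $w>n(m-1)/2$. This proves (1), and it also shows that $\dim L_{-n}<\infty$.

(2) Each $X_{\a,j}$ induces an operator of degree $e(X_{\a,j})$ on ${\rm gr}\,L=\oplus_wF^wL/F^{w+1/2}L$. By \eqref{ex}, the operators induced by $X_{\a,i}$ and $X_{\b,j}$ commute unless $\a+\b=0$ and $i+j=m-1$, in which case their commutator is a nonzero scalar. So those with $j<m$ generate a Heisenberg algebra, and those with $j\ge m$ commute with all of them. Hence
$$
{\rm gr}\,L\cong\C[X_{-\a,j}\mid\a>0,\ j<m]\otimes C,
$$
where $C$ is spanned by the monomials in the $X_{-\a,j}$ with $\a>0$, $j\ge m$, applied to the image of $v$. We must show that $C$ vanishes in positive levels.

Otherwise, let $n$ be the least positive level in which $C$ is nonzero. Then ${\rm gr}\,L_{-n}$ is the direct sum of $C_{-n}$ and the level $n$ part of the polynomial ring. The excesses of the monomials in the latter add up to zero, by the involution $j\mapsto m-1-j$. All excesses in $C_{-n}$ are positive. So the excesses $w_1,w_2,\dots$ of a basis of $L_{-n}$ adapted to the filtration satisfy $\sum w_i>0$. On the other hand, the Gram determinant of this basis is nonzero. By \eqref{orth}, there is a permutation $\tau$ with $w_i+w_{\tau(i)}\le0$ for all $i$. Thus $\sum w_i\le0$, a contradiction.
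\end{proof}

Now let $\D_\L(z,q)=\sum_ap_a(z)e^{az}$, so that $d_i=\sum_a(p_a(\p_t)t^i)|_{t=a}$. Let $L^{(0)}$ be the irreducible highest weight $\hB$-module of weight
$$
H_i\mapsto(p_0(\p_t)t^i)|_{t=0},\qquad c\mapsto\L(c).
$$
For $a\ne0$ with $p_a\ne0$, choose a branch of $t^q$ near $t=a$, and use the local coordinate $y=(t^q-a^q)/q$. Then $\p_y=t^{1-q}\p_t$. Put
\begin{equation}\label{omega}
\omega_a(G)=-\big(p_a(\p_t)(t^{-2q}G)\big)\big|_{t=a},\qquad L^{(a)}=L_\HH(\omega_a).
\end{equation}
The largest $j$ with $\omega_a(y^j)\ne0$ is $\deg p_a$. By Lemma \ref{L31}(1), $W_\a(f)$ acts on $L^{(a)}$ for every $f\in\C[[y]]$, and \eqref{H} remains valid. Using $\p_yt^{q+i}=(q+i)t^i$, one checks directly that
\begin{equation}\label{hom}
L_{\a,i}\mapsto-W_\a(t^{q+i}),\qquad H_i\mapsto-W_0(\p_yt^{2q+i})-a^{2q+i}K,\qquad c\mapsto0
\end{equation}
makes $L^{(a)}$ a $\hB$-module. On its top vector, $H_i$ acts by $-\omega_a(t^{2q+i})=(p_a(\p_t)t^i)|_{t=a}$.

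\begin{prop}\label{P32}
As $\hB$-modules, $L(\L)\cong L^{(0)}\otimes\bigotimes_{a\ne0,\,p_a\ne0}L^{(a)}$.
\end{prop}

\begin{proof}
The product $v$ of the top vectors has the required weight. Fix $\a\ne0$ and $n$. By Lemma \ref{L31}(1), for large $r$ the action of $\sum_if_iL_{\a,i}$ on the levels at most $n$ of $L^{(a)}$ depends only on $f=\sum_if_it^i$ modulo $(t-a)^r$. For $a\ne0$, the map $f\mapsto t^qf$ is a bijection $\C[t]/(t-a)^r\to\C[y]/(y^r)$. By the Chinese remainder theorem, any $X_{\a,j}$ acting on a single tensor factor therefore agrees, in levels at most $n$, with an element of $\hB_\a$ acting on the whole product. It follows that $v$ generates the product. It also follows that a singular vector is killed by the positive part of each factor separately, and so lies in $\C v$.
\end{proof}

\section{Free field modules}

Lemma \ref{L31}(2) does not apply to the weights $\omega$ of $\HH$ which vanish on $y^3\C[y]$. For these we write
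$$
k=\omega(1),\qquad s=\omega(y),\qquad h=\tfrac12\omega(y^2),\qquad L(k,s,h)=L_\HH(\omega).
$$
Thus $K$, $W_0(1)$, $W_0(y)$ act on the top vector by $k$, $s$, $h$, and $W_0(y^j)$ kills it for $j\ge2$.

Let $Y(h)$ be the irreducible Virasoro module of central charge $-2$ and conformal weight $h$. Denote its top vector by $v_h$, and normalize its contravariant form by $(v_h,v_h)=1$. On this module
$$
[\ell_m,\ell_n]=(m-n)\ell_{m+n}-\delta_{m+n,0}\frac{m^3-m}6 .
$$
Take oscillators $\g_n,P_n$ ($n\ne0$) with
$$
[\g_m,\g_n]=0,\qquad[\g_m,P_n]=m\delta_{m+n,0},\qquad[P_m,P_n]=-km\delta_{m+n,0}.
$$
They act on the Fock space $\C[\g_{-n},P_{-n}\mid n>0]$. Put
$$
M(k,s,h)=\C[\g_{-n},P_{-n}\mid n>0]\otimes Y(h).
$$
This space has character $\Pi^2\chi_\Vir(-2,h)$. It carries a nondegenerate symmetric bilinear form for which $\g_n,P_n,\ell_n$ are adjoint to $\g_{-n},P_{-n},\ell_{-n}$. Write $\g(u)=\sum\g_nu^n$, $P(u)=\sum P_nu^n$ and $T(u)=\sum\ell_nu^n$.

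\begin{lemm}\label{L41}
The formulas $K=k$ and
\begin{equation}\label{ff}
W(f;u):=\sum_\a W_\a(f)u^\a=\ :\!(P(u)+s)f(\g(u))\!:+\,kF(\g(u))+f'(\g(u))T(u),
\end{equation}
where $F'=f$ and $F(0)=0$, make $M(k,s,h)$ an $\HH$-module. The above form is contravariant, and $1\otimes v_h$ is a singular vector of weight $(k,s,h)$.
\end{lemm}

\begin{proof}
Put $E_f=(P+s)f'(\g)+kf(\g)+f''(\g)T$. The single contractions in Wick's theorem, together with the noncentral part of $[T(u),T(w)]$, contribute $:\!R(u,w)\!:\sum_{n\in\Z}n(u/w)^n$ to $[W(f;u),W(g;w)]$, where
\begin{align*}
R(u,w)={}&E_f(u)g(\g(w))+f(\g(u))E_g(w)-kf(\g(u))g(\g(w))\\
&+f'(\g(u))g'(\g(w))\big(T(u)+T(w)\big).
\end{align*}
Since \eqref{ff} has degree one in $P$, there is only one multiple contraction. It contributes
$$
f'(\g(u))g'(\g(w))\sum_{n\in\Z}\frac{n^3-n}6(u/w)^n ,
$$
which cancels the contribution of the central part of $[T(u),T(w)]$. By the Leibniz rule,
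$$
:\!R(u,u)\!:\ =W((fg)';u)+kf(0)g(0),\qquad:\!\p_uR(u,w)\!:\big|_{w=u}=\p_uW(f'g;u).
$$
So the coefficient of $u^\a w^\b$ in the commutator is
$$
\a W_{\a+\b}((fg)')+\a k\delta_{\a+\b,0}f(0)g(0)-(\a+\b)W_{\a+\b}(f'g),
$$
which is \eqref{H}. The other assertions are immediate from \eqref{ff}.
\end{proof}

We now find all singular vectors. Put
$$
{\mathcal R}=\C[P_{-n}\mid n>0],\qquad A(u)=\sum_{n>0}\g_nu^n,\qquad B(u)=\sum_{n>0}P_{-n}u^{-n},
$$
and let $[\,\cdot\,]_+$ denote the part of a series with strictly positive powers of $u$. For $n>0$, the operator $\g_n$ acts as $n\,\p/\p P_{-n}$, and $W_n(1)=P_n+k\g_n$ acts as $n\,\p/\p\g_{-n}$. So the common kernel of the $W_n(1)$, $n>0$, is ${\mathcal R}\otimes Y(h)$. For $v$ in this kernel and $j\ge1$, setting all $\g_{-n}$ equal to zero in $W(y^j;u)v$ gives $Z_j(u)v$, where
$$
Z_j=BA^j+jA^{j-1}T+sA^j-\tfrac{jk}{j+1}A^{j+1}.
$$
It follows that a nonzero homogeneous vector $v$ is singular if and only if
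\begin{equation}\label{sing}
v\in{\mathcal R}\otimes Y(h)\quad\text{and}\quad[Z_j(u)v]_+=0\ \text{ for all }j\ge1 .
\end{equation}
For sufficiency, use induction on $j$. For $\a,n>0$ we have $[W_n(1),W_\a(y^j)]=njW_{\a+n}(y^{j-1})$. So $W_\a(y^j)v$ does not involve the $\g_{-n}$, and then it vanishes by \eqref{sing}.

The next lemma is the main step.

\begin{lemm}\label{L42}
A singular vector $v$ of level $n>0$ has degree exactly one in the variables $P_{-i}$, and the coefficient of $P_{-n}\otimes v_h$ in $v$ is nonzero.
\end{lemm}

\begin{proof}
Let $v^{(d)}$ be the component of $v$ of highest degree $d$ in the $P_{-i}$. It satisfies \eqref{sing} with $s=k=0$. For $j=1$ this says that $\ell_\a v^{(d)}=-\sum_{i>0}P_{-i}\g_{i+\a}v^{(d)}$ for $\a>0$. Hence the component of $v^{(d)}$ of least level in $Y(h)$ is killed by all $\ell_\a$ with $\a>0$. As $Y(h)$ is irreducible, this level is zero. Let $\varepsilon:{\mathcal R}\otimes Y(h)\to{\mathcal R}$ take the coefficient of $v_h$. We have shown that $r=\varepsilon(v^{(d)})\ne0$. Since $n>0$, we have $d\ge1$, and it remains to exclude $d\ge2$.

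The series $\Theta(u)=\varepsilon(T(u)v^{(d)})$ is a polynomial in $u$ with constant term $hr$. Applying $\varepsilon$ to the equations for $v^{(d)}$ gives
\begin{equation}\label{top}
[BAr]_++\Theta=hr,\qquad[BA^jr]_++jA^{j-1}\Theta=0\quad(j\ge2).
\end{equation}

We claim that $A(u)^2r=0$. Otherwise, let $j\ge2$ be maximal with $\zeta=A^jr\ne0$. Equation \eqref{top} for $j+1$ gives $A^j\Theta=0$. Applying $A$ to the equation for $j$, we get $A[B\zeta]_+=0$. Give ${\mathcal R}$ the positive definite Hermitian form for which $\g_i$ is adjoint to $P_{-i}$. Extend it to $u{\mathcal R}[u]$ by making the powers of $u$ orthonormal. On this space the operator $\zeta\mapsto[B\zeta]_+$ is the adjoint $A^*$ of $A$. So $AA^*\zeta=0$, and therefore $[B\zeta]_+=A^*\zeta=0$. But if $\zeta_Nu^N$ is the leading term of $\zeta$, then $N\ge j\ge2$, and the coefficient of $u^{N-1}$ in $B\zeta$ is $P_{-1}\zeta_N\ne0$. This contradiction proves the claim.

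Now \eqref{top} gives $A\Theta=0$, and hence
\begin{equation}\label{eig}
A[BAr]_+=hAr .
\end{equation}
Consider $\rho=A(u_1)\cdots A(u_d)r\in\C[u_1,\dots,u_d]$. This is a nonzero symmetric polynomial. By the claim, it vanishes when two variables coincide. We have $[A(w),B(u)]=\sum_{i>0}i(w/u)^i$, and every polynomial $\psi$ satisfies
$$
\Big[\sum_{i>0}i(w/u)^i\psi(u)\Big]_+=uw\,\frac{\psi(u)-\psi(w)-(u-w)\psi'(w)}{(u-w)^2}.
$$
Since any $d+1$ factors $A$ kill $r$, we obtain, with $\p_i=\p/\p u_i$,
$$
A(u_1)\cdots A(u_d)[B(u)A(u)r]_+=\sum_{i=1}^duu_i\,\frac{\rho|_{u_i=u}-\rho-(u-u_i)\p_i\rho}{(u-u_i)^2}.
$$
Letting $u\to u_1$ and using \eqref{eig}, we find
\begin{equation}\label{pde}
\frac12u_1^2\p_1^2\rho-\sum_{i=2}^du_1u_i\,\frac{\rho+(u_1-u_i)\p_i\rho}{(u_1-u_i)^2}=h\rho .
\end{equation}
Suppose $d\ge2$, and write $\rho=(u_1-u_2)^e\rho_0$ with $\rho_0|_{u_1=u_2}\ne0$. Then $e>0$, and $e$ is even because $\rho$ is symmetric. Dividing \eqref{pde} by $(u_1-u_2)^{e-2}$ and setting $u_2=u_1$ gives $(e-1)(e+2)=0$, a contradiction.
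\end{proof}

\begin{lemm}\label{L43}
$M(k,s,h)$ has a singular vector of level $n>0$ if and only if $s=0$ and $h=h_{n-1}$. In that case the vector is unique up to a scalar, it has weight $(k,0,h_n)$, and it is isotropic if and only if $k=0$.
\end{lemm}

\begin{proof}
By Lemma \ref{L42}, we need only consider vectors
$$
v=1\otimes\eta_0+\sum_{\a=1}^n\frac1\a P_{-\a}\otimes\eta_\a,\qquad\eta_\a\in Y(h)\text{ of level }n-\a,\qquad\eta_n=v_h .
$$
Put $\eta_\a=0$ for $\a>n$. Conditions \eqref{sing} are empty for $j\ge3$. For $j=1,2$ they say that, for all $\a,\mu\ge1$,
\begin{equation}\label{three}
{\rm(a)}\ \ \ell_\mu\eta_\a=-\a\eta_{\a+\mu},\qquad{\rm(b)}\ \ \ell_\mu\eta_0=-s\eta_\mu,\qquad{\rm(c)}\ \ \sum_{\b\ge1}\ell_{\a-\b}\eta_\b=0 .
\end{equation}
Given (a), condition (c) for $\a=n$ says that $h=h_{n-1}$. We assume this from now on, so that $\ell_0\eta_\a=(h_n-\a)\eta_\a$. For $\a\ge0$ put $S_\a=\sum_{\b>\a}\ell_{\a-\b}\eta_\b$. Given (a), condition (c) becomes
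\begin{equation}\label{rec}
(h_\a-h_n)\eta_\a=S_\a\qquad(\a\ge1).
\end{equation}
This recursion, which is of the type introduced in \cite{BDIZ}, determines $\eta_{n-1},\dots,\eta_1$ uniquely.

Conversely, define these vectors by \eqref{rec}. We prove (a) by descending induction on $\a$; it is clear for $\a\ge n$. Let $0\le\a<n$, assume (a) for all larger indices, and put $\nu=\a+\mu$. Commuting $\ell_\mu$ to the right and using \eqref{rec} for $S_\nu$, we get
\begin{align*}
\ell_\mu S_\a&=(2\mu-\a)S_\nu+\Big(2\mu(h_n-\nu)-\sum_{i=1}^{\mu-1}(\mu+i)(\a+i)-\frac{\mu^3-\mu}6\Big)\eta_\nu\\
&=\Big(\a h_n+(2\mu-\a)h_\nu-2\mu\nu-\frac{\mu(\mu-1)(2\mu+3\a)}2\Big)\eta_\nu=-\a(h_\a-h_n)\eta_\nu .
\end{align*}
For $\a\ge1$ this gives (a). For $\a=0$ it shows that all $\ell_\mu$ with $\mu>0$ kill $S_0$, so that $S_0=0$.

Put $N_\a=(\eta_\a,\eta_\a)$. Pairing \eqref{rec} with $\eta_\a$ and using (a) gives $(h_n-h_\a)N_\a=\a\sum_{\b>\a}N_\b$. Since $N_n=1$, all of $N_1,\dots,N_n$ are positive rational numbers. If (b) holds, then
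$$
0=(\eta_0,S_0)=-s\sum_{\b=1}^nN_\b .
$$
So (b) is solvable only for $s=0$, and then its only solution is $\eta_0=0$. This proves the statements on existence and uniqueness. Moreover $(v,v)=-k\sum_{\a=1}^nN_\a/\a$, which vanishes only for $k=0$.

By uniqueness, $v$ is an eigenvector of $\HH_0$. Hence $W_0(y^j)v$ is the constant term of $Z_j(u)v$. For $j=1$ this is $h_nv$. For $j\ge2$ it has degree zero in the $P_{-i}$, so the eigenvalue is zero. Finally $K=k$ and $W_0(1)=s=0$ on the whole module.
\end{proof}

\begin{prop}\label{P44}
{\rm(1)} If $s\ne0$ or $h\notin\{h_n\mid n\in\Z_+\}$, then $L(k,s,h)\cong M(k,s,h)$.

{\rm(2)} For $n\in\Z_+$, put $\lambda_n=\xi^{h_n}\ch L(k,0,h_n)$ and $\mu_n=(\xi^{h_n}-\xi^{h_{n+1}})\Pi^3$. Then
$$
\mu_n=\lambda_n+\lambda_{n+1}\ \text{ if }k\ne0,\qquad\mu_n=\lambda_n+2\lambda_{n+1}+\lambda_{n+2}\ \text{ if }k=0 .
$$
\end{prop}

\begin{proof}
In $M=M(k,s,h)$, the span of the singular vectors is the orthogonal complement of $\HH_-M$. In case (1) it is the top level, by Lemma \ref{L43}. So $M$ is generated by its top vector and is irreducible.

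For (2), write $M_n=M(k,0,h_n)$. By \eqref{FF}, $\mu_n=\xi^{h_n}\ch M_n$. Up to scalars, $M_n$ has exactly two singular vectors: the top vector $v$, and a vector $v'$ of level $n+1$ and weight $(k,0,h_{n+1})$. Hence
\begin{equation}\label{two}
M_n=U(\HH_-)v+U(\HH_-)v''
\end{equation}
for any $v''$ of level $n+1$ with $(v',v'')\ne0$.

\smallskip
{\it Case 1: $k\ne0$.} We may take $v''=v'$. The submodule generated by $v$ is orthogonal to $v'$, so the two summands in \eqref{two} are orthogonal. Therefore the sum is direct and the form is nondegenerate on each summand. Both are highest weight modules, so both are irreducible. Thus $M_n\cong L(k,0,h_n)\oplus L(k,0,h_{n+1})$.

\smallskip
{\it Case 2: $k=0$.} We realize all the $M_n$ together, using symplectic fermions (see \cite{K}). Let $\psi^\pm_i$ ($i\ne0$) be odd oscillators with $\{\psi^+_i,\psi^-_j\}=i\delta_{i+j,0}$ and $\{\psi^\pm_i,\psi^\pm_j\}=0$, and put $\psi^\pm(u)=\sum\psi_i^\pm u^i$. On their Fock space, the field $T(u)=\ :\!\psi^-(u)\psi^+(u)\!:$ defines a Virasoro action of central charge $-2$. It commutes with the action of $\mathfrak{sl}_2$ for which each pair $\psi_i^\pm$ spans the standard module. Jacobi's triple product identity gives
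$$
\prod_{i\ge1}(1+x\xi^i)(1+x^{-1}\xi^i)=\Pi\sum_{n\ge0}(\xi^{h_n}-\xi^{h_{n+1}})(x^n+x^{n-2}+\dots+x^{-n}).
$$
The $\mathfrak{sl}_2$-highest vectors of weight $n$ form a Virasoro module with top vector $\psi^+_{-1}\cdots\psi^+_{-n}$. By this identity and \eqref{FF}, it is $Y(h_n)$. So the Fock space ${\mathcal F}$ of all the oscillators $\g_i,P_i,\psi_i^\pm$ decomposes under $\HH\oplus\mathfrak{sl}_2$ as
$$
{\mathcal F}=\bigoplus_{n\ge0}M_n\otimes\C^{n+1},\qquad\text{with}\quad W(f;u)=\ :\!Pf(\g)+f'(\g)\psi^-\psi^+\!:\,.
$$
We grade ${\mathcal F}$ by the total level of the oscillators. Then $M_n$ has graded dimension $\mu_n$.

Define odd derivations $Q^\pm$ of the algebra of oscillators by
$$
Q^\pm\g_i=\psi_i^\pm,\qquad Q^\pm\psi_i^\mp=\mp P_i,\qquad Q^\pm\psi_i^\pm=Q^\pm P_i=0 .
$$
They respect the defining relations because $k=0$. They act on ${\mathcal F}$, killing the vacuum. They generate an exterior algebra $E$ on two generators, and they span the standard $\mathfrak{sl}_2$-module. By the Leibniz rule they kill the expression for $W(f;u)$, so they commute with $\HH$. Hence $Q=Q^+Q^-$ commutes with $\HH\oplus\mathfrak{sl}_2$, and
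$$
Q{\mathcal F}=\bigoplus_{n\ge0}K_n\otimes\C^{n+1},\qquad K_n=QM_n\subset M_n .
$$

For each $i>0$, the span of $\g_{-i},\psi_{-i}^\pm,P_{-i}$ is a free $E$-module of rank one. Tensor products of free modules over the Hopf superalgebra $E$ are free. Supersymmetric powers are direct summands of tensor powers, and $E$ is local. So every subspace ${\mathcal F}'$ of ${\mathcal F}$ of a fixed positive level is free over $E$. The powers of the augmentation ideal of $E$ thus filter ${\mathcal F}'$ with quotients isomorphic, as $\mathfrak{sl}_2$-modules, to $Q{\mathcal F}'$, $\C^2\otimes Q{\mathcal F}'$ and $Q{\mathcal F}'$. Let $\theta_n$ be the graded dimension of $K_n$, and put $\theta_{-1}=0$. The Clebsch--Gordan rule gives
\begin{equation}\label{CG}
\mu_n=\delta_{n,0}+\theta_{n-1}+2\theta_n+\theta_{n+1}.
\end{equation}

Since $Q=-Q^-Q^+$ kills $v=\psi^+_{-1}\cdots\psi^+_{-n}$, equation \eqref{two} shows that $K_n=U(\HH_-)Qv''$. Any nonzero graded submodule of $K_n$ contains a singular vector of $M_n$. This vector must have level $n+1$, so it is a multiple of $Qv''$. Therefore $K_n$ is either zero or isomorphic to $L(0,0,h_{n+1})$, that is, $\theta_n\in\{0,\lambda_{n+1}\}$. For $n\ge1$, the coefficient of $\xi^{h_n}$ in \eqref{CG} shows that $\theta_{n-1}\ne0$. So $\theta_n=\lambda_{n+1}$ for all $n\ge0$. Finally $\lambda_0=1$, as $L(0,0,0)$ is trivial, and \eqref{CG} becomes the stated identity.
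\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By Proposition \ref{P32}, it suffices to show that $\ch L^{(a)}=\chi_a$.

(1) Apply Lemma \ref{L31}(2), with $D=\deg p_0$ if $a=0$, and with $D=\deg p_a-2$ if $a\ne0$.

(2) If $p_0$ is constant, the weight of $L^{(0)}$ factors through the quotient of $\hB$ by the ideal of elements of positive charge. This quotient is $\Vir$, with $\ell_0=-H_0/(2q^2)$ and $\kappa=c/q^2$. So $L^{(0)}$ is the stated Virasoro module.

(3) For any exponent $e$ we have $(p_a(\p_t)t^e)|_{t=a}=a^e(b_0+b_1e+b_2e(e-1))$. By \eqref{omega}, $L^{(a)}=L(k,s,h)$ with
$$
k=-a^{-2q}\big(b_0-2qb_1+2q(2q+1)b_2\big),\qquad s=-a^{-q}\big(b_1-(3q+1)b_2\big),\qquad h=-b_2 .
$$
So \eqref{exc} says that $s=0$ and $h=h_n$. If it fails, Proposition \ref{P44}(1) applies. If it holds, then $k=-a^{-2q}(b_0-2q^2b_2)$. Since $\lambda_n\to0$ in the $\xi$-adic topology, Proposition \ref{P44}(2) gives
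$$
\lambda_n=\sum_{j\ge0}(-1)^j\mu_{n+j}\ \text{ if }k\ne0,\qquad\lambda_n=\sum_{j\ge0}(-1)^j(j+1)\mu_{n+j}\ \text{ if }k=0 .
$$
As $h_{n+j}-h_n=nj+j(j+1)/2$, these are the stated formulas.
\end{proof}

\begin{rema}
(1) The simplest weights with a nonzero exponent are already exceptional. If $\D_\L(z,q)=be^{az}$ with $ab\ne0$, and $\L(c)=0$, then
$$
\ch L(\L)=\Pi^3(1-2\xi+2\xi^3-2\xi^6+\cdots)=1+\xi+3\xi^2+6\xi^3+13\xi^4+24\xi^5+47\xi^6+\cdots .
$$
This agrees with MacMahon's series $\prod_{n\ge1}(1-\xi^n)^{-n}$ up to level five, and is smaller by one at level six.

(2) For $p_a=0$, the factor $\chi_a$ ought to be $1$. The last formula of Theorem \ref{T2} does give this value, by Jacobi's identity $\Pi^{-3}=\sum_{j\ge0}(-1)^j(2j+1)\xi^{j(j+1)/2}$.
\end{rema}

\end{document}
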